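\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}

\title{Constructing Almost All MSTD Sets Using Sequence Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set $S$ of integers is called MSTD (more sums than differences) if $\abs{S+S}>\abs{S-S}$. For every $\eps>0$ and all large $n$, we construct a family containing at least a $1-\eps$ fraction of all MSTD subsets of $\{0,1,\dots,n-1\}$. Its members are labelled so that any element of any member can be computed in time $(\log n)^{O(1)}$. The densest previous construction, due to Khan, reaches fewer than one MSTD set in a thousand and uses $O(n^5)$ operations per set.
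\end{abstract}

\section{Introduction}

For a finite set $S$ of integers, write
\[
 S+S=\{s+s' : s,s'\in S\}, \qquad S-S=\{s-s' : s,s'\in S\}.
\]
We call $S$ a \emph{more sums than differences} (MSTD) set when $\abs{S+S}>\abs{S-S}$. An early example, attributed to Conway, is $\{0,2,3,4,7,11,12,14\}$; see Nathanson \cite{Na} for the background.

The \emph{density} of a family of subsets of $\{0,1,\dots,n-1\}$ is its size divided by $2^n$. Martin and O'Bryant \cite{MO} proved that the family of all MSTD sets has density at least $2\times10^{-7}$ for $n\ge15$. Zhao \cite{Zhao:limit} proved that this density tends to a limit $\rho$, and that $\rho>4\times10^{-4}$. Both proofs are probabilistic.

Explicit families have been much sparser. After the constructions of Nathanson \cite{Na} and Hegarty \cite{Hegarty}, Miller, Orosz, and Scheinerman \cite{MOS} reached density $\Omega(1/n^4)$, and Zhao \cite{Zhao:ballot} reached $\Theta(1/n)$ with bidirectional ballot sequences. The problem list \cite{Miller} asks for a denser family, ideally one of positive density. The best results that we know of are due to Khan \cite{Khan}. For each fixed $T$ he obtains density $\Theta_T\bigl((\log^{\circ T}n)^{-2^T}\bigr)$, where $\log^{\circ T}$ is the $T$-fold iterated logarithm. By adding an exhaustive search through $\Theta(n^4)$ possible pairs of ends, he also obtains a family of positive density whose $i$th member can be computed in $O(n^5)$ bit operations. The families of Zhao and Khan prescribe $22$ positions, so their densities are at most $2^{-22}<\rho/1000$.

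In this paper we attain the density $\rho-o(1)$, which is the largest possible. Our family contains a $1-\eps$ fraction of all MSTD sets, and it uses a table of size $\eps^{-O(1)}$ that does not depend on $n$ (Theorem~\ref{thm:main}). A special case needs no table and has exactly $2^{n-56}$ members (Theorem~\ref{thm:special}). The construction is also explicit in a stronger sense than polynomial-time generation. Whether an integer belongs to the set with a given label is decided in time $(\log n)^{O(1)}$, from $O(\log^2 n)$ bits of the label. This is the analogue for families of the standard that Jain, Pham, Sawhney, and Zakharov \cite{JPSZ} adopt for a single set.

Section~\ref{sec:construction} gives a sufficient condition for a set to be MSTD and states the two theorems. Section~\ref{sec:replacement} shows how to meet the condition by sequence replacement, a technique from coding theory, and counts the resulting sets. Section~\ref{sec:remarks} lists some questions that remain.

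\section{Construction of MSTD sets}\label{sec:construction}

Let $[a,b]=\{a,a+1,\dots,b\}$, and for $X\subset[0,n-1]$ let $X^*=n-1-X$ be its reflection. Throughout, $r,t,\ell,n$ are integers with
\begin{equation}\label{eq:param}
 r\ge15,\qquad t>2r,\qquad \ell=2t\le r^2,\qquad n\ge3\ell .
\end{equation}

As in \cite{MO,MOS,Zhao:ballot}, we treat the ends of a set separately from its middle. The \emph{fringe pair} of $S\subset[0,n-1]$ is $(A,B)$, where
\[
 A=S\cap[0,\ell-1],\qquad B=S^*\cap[0,\ell-1].
\]
Put $\mu(X,Y)=\abs{[0,\ell-1]\setminus(X+Y)}$. For $0\le j<\ell$, we have $j\in S+S$ if and only if $j\in A+A$. Likewise $2n-2-j\in S+S$ if and only if $j\in B+B$, and $\pm(n-1-j)\in S-S$ if and only if $j\in A+B$. Hence
\begin{align}
 \abs{S+S}&\le 2n-1-\mu(A,A)-\mu(B,B), &&\text{with equality if } [\ell,2n-2-\ell]\subset S+S, \label{eq:sums}\\
 \abs{S-S}&\le 2n-1-2\mu(A,B), &&\text{with equality if } [0,n-1-\ell]\subset S-S. \label{eq:diffs}
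\end{align}

\begin{definition}\label{def:seed}
A pair $(A,B)$ of subsets of $[0,\ell-1]$ is a \emph{seed} if
\begin{enumerate}
\item[(S1)] each of $A$ and $B$ has more than $2r$ elements in $[0,t-1]$ and more than $2r$ in $[t,2t-1]$;
\item[(S2)] $[2t,3t-1]$ is contained in both $A+A$ and $B+B$;
\item[(S3)] $[-t,t]\subset A-B$;
\item[(S4)] $\mu(A,A)+\mu(B,B)<2\mu(A,B)$.
\end{enumerate}
\end{definition}

Condition (S4) is the fringe criterion of \cite{Zhao:limit}, and the other three conditions hold for most pairs when $t=6r$ is large. The definition is symmetric in $A$ and $B$ and does not involve $n$.

Given a seed, we must choose the middle so that no sum in $[\ell,2n-2-\ell]$ is missing. Zhao \cite{Zhao:ballot} does this by requiring a majority in every prefix and suffix of the middle, which costs a factor of order $n$. Khan \cite{Khan} requires a long middle interval to meet translates of the reflected fringes, and he numbers the solutions by dynamic programming. We also use conditions of this second kind, but we impose them separately on many short blocks. The blocks lengthen slowly towards the center, so that their costs have a small sum.

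Let $\gamma_1\le\gamma_2\le\cdots$ be the sequence in which each integer $g\ge r$ appears exactly $2^{\floor{g/2}}$ times. Start with the interval $[\ell,n-\ell-1]$. At step $j=1,2,\dots$, if the remaining interval has at least $30\gamma_j^2$ elements, cut a block of length $10\gamma_j^2$ from each of its ends, and give both blocks the \emph{order} $\gamma_j$. Otherwise stop, and make the remaining interval one central block. Its order is that of the last pair cut, or $r$ if no pair was cut.

Call the blocks $I_1,\dots,I_N$ from left to right, and let $b_i$ and $g_i$ be the length and order of $I_i$. The blocks and their orders are symmetric under reflection. Define the nondecreasing sequence
\[
 p_r=\ell,\qquad p_g=10g^2\quad(g>r).
\]

\begin{lemma}\label{lem:blocks}
The blocks have the following properties.
\begin{enumerate}
\item[(a)] $g_1=g_N=r$, and $\abs{g_i-g_{i-1}}\le1$ for $2\le i\le N$.
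\item[(b)] $2g_i\le p_{g_i}\le b_i<30(g_i+1)^2$ for all $i$.
\item[(c)] If some block has order $g$, then every block that meets $[0,p_g-1]\cup[n-p_g,n-1]$ has order less than $g$.
\item[(d)] $g_i\le\max(r,\,2\log_2n+2)$ for all $i$.
\item[(e)] $\sum_i2^{-g_i}<7\cdot2^{-r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), note that $2g\le p_g\le10g^2$ by \eqref{eq:param}, which settles the blocks that are cut from the ends. If the last pair cut has order $g$, then the central block has length at least $10g^2$ and less than $30(g+1)^2$. If no pair is cut, its length is $n-2\ell$, which is at least $\ell$ and less than $30r^2$.

For $g=r$, no block meets the two intervals in (c). If a block of order $g>r$ exists, then all $2^{\floor{(g-1)/2}}$ pairs of order $g-1$ were cut. On each side these have total length at least $10g^2$, which gives (c). It also shows that $2^{\floor{(g-1)/2}}\le n$, which gives (d). Finally, the sum in (e) is at most $2^{-r}+2\sum_{g\ge r}2^{-g/2}<7\cdot2^{-r/2}$.
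\end{proof}

\begin{definition}
For $S\subset[0,n-1]$ let $P_g=S\cap[0,p_g-1]$ and $Q_g=S\cap[n-p_g,n-1]$. A \emph{target} of a block $I$ of order $g$ is a set with at least $2g$ elements that has the form $(k-P_g)\cap I$ or $(k-Q_g)\cap I$ for some integer $k$.
\end{definition}

If $S$ meets a target arising from $k$, then $k\in S+S$. The next lemma says that there are always enough targets. We need no density condition on the middle, because the smaller sums already force $P_g$ to be large.

\begin{lemma}\label{lem:criterion}
Suppose that the fringe pair of $S$ is a seed and that $S$ meets every target of every block. Then $[\ell,2n-2-\ell]\subset S+S$, and $S$ is an MSTD set.
\end{lemma}

\begin{proof}
The second claim follows from the first by \eqref{eq:sums}, \eqref{eq:diffs} and (S4). The hypotheses also hold for $S^*$, so it suffices to prove that $[\ell,n-1]\subset S+S$. Suppose that $k$ is the least element of $[\ell,n-1]$ missing from $S+S$. We will find a target arising from $k$, which is a contradiction.

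\emph{Case 1: $k\in I_1$.} By (S2) we have $k\ge3t$. So $k-(A\cap[0,t-1])$ lies in $[\ell,k]\subset I_1$, and it has more than $2r$ elements by (S1). As $P_r=A$ and $g_1=r$, the set $(k-P_r)\cap I_1$ is a target.

\emph{Case 2: $k\ge n-\ell$.} By (S3) we have $[n-1-t,n-1]\subset A+B^*\subset S+S$, so $k\le n-2-t$. Thus $k-(A\cap[t,2t-1])$ lies in $[n-2\ell,n-\ell-1]$, which is contained in $I_N$ by Lemma~\ref{lem:blocks}(b). By (S1), the set $(k-P_r)\cap I_N$ is a target.

\emph{Case 3: $k\in I_i$ with $i\ge2$.} Let $g=\min(g_{i-1},g_i)$. Since $p_g\le b_{i-1}$, we have $k>p_g$ and
\[
 k-P_g\subset I_{i-1}\cup I_i .
\]
We claim that $\abs{P_g}>4g$. For $g=r$ this follows from (S1). For $g>r$, the minimality of $k$ gives $[\ell,p_g-1]\subset S+S$, and these sums can only use elements of $P_g$. Hence $\abs{P_g+P_g}\ge10g^2-\ell\ge9g^2$. A set with at most $4g$ elements has at most $8g^2+2g<9g^2$ sums, so the claim holds.

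By Lemma~\ref{lem:blocks}(a), $(2g_{i-1}-1)+(2g_i-1)\le4g$. So for some $j\in\{i-1,i\}$, the block $I_j$ contains at least $2g_j$ elements of $k-P_g$. As $P_g\subset P_{g_j}$, the set $(k-P_{g_j})\cap I_j$ is a target.
\end{proof}

To state the results, define a \emph{labelling} of a family to be a bijection onto it from a product of integer intervals $[0,q_0-1]\times\dots\times[0,q_N-1]$. The coordinates of a label, its \emph{digits}, are written in binary. A \emph{query} asks whether a given integer lies in the set with a given label. All our algorithms are deterministic and have random access to their input, and all time bounds hold in the worst case.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for $0<\eps\le1/2$ and $n\ge C\log(1/\eps)$. There is a labelled family of MSTD subsets of $[0,n-1]$ that contains at least a $1-\eps$ fraction of all MSTD subsets of $[0,n-1]$. It uses a table of seeds that depends only on $\eps$ and is computed in time $\eps^{-O(1)}$. Given the table,
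\begin{enumerate}
\item[(i)] the number of digits and the range of any digit are computed in time $(\log(n/\eps))^{O(1)}$;
\item[(ii)] any query is answered in time $(\log(n/\eps))^{O(1)}$, reading $O(\log^2(n/\eps))$ bits of the label;
\item[(iii)] the label of a member is recovered from that member in time $n(\log(n/\eps))^{O(1)}$.
\end{enumerate}
\end{theorem}

With $\eps=1/\log n$, the family has $(\rho-o(1))2^n$ members, and a query takes time $(\log n)^{O(1)}$ even if the table is computed from scratch. Reading a label as an integer in mixed radix numbers the family consecutively. So with $\eps=n^{-K}$ for a fixed $K$, we can number all but an $n^{-K}$ fraction of the MSTD sets and produce the $i$th one in polynomial time.

If we settle for a smaller constant, the seeds can be written down directly and the labels can be arbitrary binary strings.

\begin{theorem}\label{thm:special}
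For $n\ge486$ there is an explicit injection, using no table, from $\{0,1\}^{n-56}$ to the MSTD subsets of $[0,n-1]$. Any query is answered in time $(\log n)^{O(1)}$, reading $O(\log^2n)$ bits of the input string.
\end{theorem}

Both theorems are proved in the next section.

\section{Sequence replacement}\label{sec:replacement}

We identify a subset of an interval of length $b$ with its indicator word in $\{0,1\}^b$. We also identify an integer in $[0,2^b-1]$ with its $b$-bit binary expansion, most significant bit first. The words that do not begin with $g$ ones are then exactly the integers in $[0,2^b-2^{b-g}-1]$.

In the sequence replacement technique of van Wijngaarden and Immink \cite{WI}, one deletes a forbidden run from a word and records where it was. The technique has since been adapted to many other constraints; see for instance \cite{BKLY,NCI}. We use the following version, in which the deleted zeros need not be consecutive.

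\begin{lemma}\label{lem:replace}
Let $g\ge1$ and $b\ge2g$. Let $T_0,\dots,T_{h-1}$ be subsets of $[1,b]$ of size $2g$, where $h\le2^g$. There is an injection from $[0,2^b-2^{b-g}-1]$ to the subsets of $[1,b]$ that meet every $T_j$. The injection and its inverse are computed in time polynomial in $b$ and $h$.
\end{lemma}

\begin{proof}
Start from the given word, and repeat the following step for as long as possible.
\begin{quote}
Take the least $j$ such that the current word is zero at every position of $T_j$. Delete these $2g$ zeros. In front of what remains, write $g$ ones followed by the $g$-bit expansion of $j$.
\end{quote}
A step preserves the length and increases the number of ones by at least $g$. So the process stops after at most $b/g$ steps, and the final word meets every $T_j$.

A step can be undone from its result: read $j$ from bits $g+1,\dots,2g$, remove the first $2g$ bits, and insert zeros so that they occupy the positions of $T_j$. Every word produced by a step begins with $g$ ones, and the starting word does not. We therefore recover the starting word by undoing steps until the word no longer begins with $g$ ones.
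\end{proof}

For example, with $b=8$, $g=2$, $T_0=\{1,3,5,7\}$ and $T_1=\{5,6,7,8\}$, the zero word evolves as
\[
 00000000\;\to\;11000000\;\to\;11011100.
\]

For $1\le i\le N$, set $q_i=2^{b_i}-2^{b_i-g_i}$. By Lemma~\ref{lem:blocks}(e),
\begin{equation}\label{eq:count}
 \prod_{i=1}^Nq_i=2^{n-2\ell}\prod_{i=1}^N\bigl(1-2^{-g_i}\bigr)\ge\bigl(1-7\cdot2^{-r/2}\bigr)2^{n-2\ell}.
\end{equation}

\begin{proposition}\label{prop:fill}
Let $W=r+\log_2n$. For each seed $(A,B)$ there is an injection from $\prod_{i=1}^N[0,q_i-1]$ to the MSTD subsets of $[0,n-1]$ with fringe pair $(A,B)$. Given the parameters and the seed, $N$ and any $q_i$ are computed in time $W^{O(1)}$. A query is answered in time $W^{O(1)}$ from digits of total length $O(W^2)$, and all the digits are recovered from the set in time $nW^{O(1)}$.
\end{proposition}

\begin{proof}
Let $(x_1,\dots,x_N)$ be the digits. Place $A$ and $B^*$ at the two ends, and fill the blocks of order $r$, then those of order $r+1$, and so on. Consider the turn of a block $I_i$, of order $g=g_i$. By Lemma~\ref{lem:blocks}(c), the sets $P_g$ and $Q_g$ are already final, and hence so are the targets of $I_i$.

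List these targets, first those coming from $P_g$ and then those coming from $Q_g$, each by increasing $k$. The set $k-P_g$ meets $I_i$ for at most $b_i+p_g-1$ values of $k$, and the same is true of $k-Q_g$. So the length of the list is less than
\[
 2\bigl(30(g+1)^2+10g^2\bigr)\le2^g .
\]
Here the inequality holds at $g=15$, where it reads $19860\le32768$, and the left side less than doubles when $g$ increases by one. Keep only the $2g$ smallest elements of each target, and let $S\cap I_i$ be the image of $x_i$ under the injection of Lemma~\ref{lem:replace}.

The finished set $S$ meets all its targets, so it is MSTD by Lemma~\ref{lem:criterion}. It also determines every $P_g$ and $Q_g$, and hence every list of targets. So each $x_i$ can be recovered from $S$, and the map is injective.

It remains to check the costs. By Lemma~\ref{lem:blocks}(b) and (d), every block has order $O(W)$ and length $O(W^2)$. The sequence of blocks consists of $O(W)$ runs, each of constant order and length. Thus $N$, the endpoints and order of a given block, and the block containing a given integer are all computed in time $W^{O(1)}$. Filling or decoding a block also takes time $W^{O(1)}$, once $P_g$ and $Q_g$ are known.

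To answer a query in a block $I_i$ of order $g$, we need $x_i$ and the part of $S$ in $U=[0,p_g-1]\cup[n-p_g,n-1]$. The blocks meeting $U$ have total length $O(W^2)$. They have order less than $g$, so their own targets depend only on $S\cap U$. We can therefore fill just these blocks, from the lowest order up, and then fill $I_i$. This reads digits of total length $O(W^2)$ and takes time $W^{O(1)}$.
\end{proof}

\subsection{Lower bound}

We first prove Theorem~\ref{thm:special}. We need to turn unconstrained bits into digits without losing locality, and for this we adapt the regrouping method of Dodis, P\u{a}tra\c{s}cu, and Thorup \cite{DPT}.

\begin{lemma}\label{lem:bits}
There is an injection from $\{0,1\}^{n-2\ell-1}$ to $\prod_{i=1}^N[0,q_i-1]$ such that the $i$th digit is computed in time $W^{O(1)}$ from $O(b_i+b_{i+1})$ input bits. Here $b_{N+1}=0$.
\end{lemma}

\begin{proof}
Put $g_0=0$, and for $1\le i\le N+1$ let
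\[
 \theta_i=1-3\sum_{j=1}^{i-1}2^{-g_j},\qquad V_i=\ceil{2^{g_{i-1}}\theta_i}.
\]
By Lemma~\ref{lem:blocks}(e), $1/2\le\theta_i\le1$. Cut the input into $N$ pieces of lengths $b_i+g_{i-1}-g_i$ and a last piece of length $g_N-1$. These lengths add up to $n-2\ell-1$. Read the pieces as integers $y_1,\dots,y_{N+1}$, write $y_i=u_iV_i+v_i$ with $0\le v_i<V_i$, and define
\[
 x_i=u_iV_{i+1}+v_{i+1}\qquad(1\le i\le N).
\]
The $x_i$ determine $u_1,\dots,u_N$ and $v_2,\dots,v_{N+1}$. Moreover $v_1=0$ because $V_1=1$, and $u_{N+1}=0$ because $y_{N+1}<2^{g_N-1}\le V_{N+1}$. So the map is injective.

For the range of $x_i$, note that $u_i<2^{b_i-g_i}/\theta_i$ and $V_{i+1}<2^{g_i}\theta_{i+1}+1=2^{g_i}\theta_i-2$. Using $\theta_i\le1$ and $b_i\ge2g_i$, we get
\[
 x_i<(u_i+1)V_{i+1}<\left(\frac{2^{b_i-g_i}}{\theta_i}+1\right)\bigl(2^{g_i}\theta_i-2\bigr)\le2^{b_i}-2^{b_i-g_i+1}+2^{g_i}\le q_i .
\]
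Finally, $x_i$ depends only on $y_i$ and $y_{i+1}$. The positions of these pieces and the numbers $\theta_i,\theta_{i+1}$ are found by summing over the $O(W)$ runs of blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Take $r=15$, $t=81$ and $\ell=162$, so that \eqref{eq:param} holds for $n\ge486$. Our seeds combine the ends used in \cite{Zhao:ballot}, which go back to \cite{MO}, with a gap condition in the style of \cite{MOS}. Let $A,B\subset[0,161]$ satisfy
\[
 A\cap[0,11]=\{0,2,3,7,8,9,10,11\},\qquad B\cap[0,11]=\{0,1,2,5,7,8,9,10,11\},
\]
and let each of them contain $[156,161]$ and meet each of the $48$ triples $[3j,3j+2]$ with $4\le j\le51$. There are $7^{96}>2^{269}$ such pairs. We check that every one is a seed.

Each set has at least $8+23=31$ elements in $[0,80]$ and at least $25+6=31$ in $[81,161]$, which is (S1). Each set meets every triple $[3j,3j+2]$ in $[0,161]$, and hence every interval of five integers in $[0,161]$. Each also contains $[7,11]$ and $[157,161]$. Applying this to the intervals $k-[7,11]$ and $k-[157,161]$ shows that $A+A$ and $B+B$ contain $[11,318]$, which gives (S2). Applying it to $d+[7,11]$ for $0\le d\le81$ shows that $d$ lies in both $A-B$ and $B-A$, which gives (S3). Within $[0,10]$, the set $A+A$ misses only $1$, the set $B+B$ misses nothing, and $A+B$ misses $6$. So $\mu(A,A)+\mu(B,B)=1$ and $\mu(A,B)\ge1$, which gives (S4).

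Now take a string of $n-56$ bits. Read its first $269$ bits as an integer with $96$ digits in base $7$. A digit $a$ selects the nonempty subset of its triple whose indicator word is the binary expansion of $a+1$, and this specifies a seed. Convert the remaining $n-325=n-2\ell-1$ bits to digits by Lemma~\ref{lem:bits}, and apply Proposition~\ref{prop:fill}. Each stage is injective, and the bounds for a query hold because $W=O(\log n)$.
\end{proof}

\subsection{Upper bound on the omitted sets}

For Theorem~\ref{thm:main} we take $t=6r$ and use every seed. Then $\ell=12r$, and \eqref{eq:param} holds whenever $r\ge15$ and $n\ge36r$. The following estimate is of the same type as those in \cite{MO,Zhao:limit}.

\begin{lemma}\label{lem:fringe}
With these parameters, the number of MSTD subsets of $[0,n-1]$ whose fringe pair is not a seed is $O(e^{-r/3}2^n)$, with an absolute implied constant.
\end{lemma}

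\begin{proof}
Choose $S\subset[0,n-1]$ uniformly at random. Then $A$ and $B$ are independent uniform subsets of $[0,\ell-1]$.

Hoeffding's inequality states that a sum of $m$ independent fair bits is at most $m/2-a$ with probability at most $e^{-2a^2/m}$, for $a\ge0$. Taking $m=6r$ and $a=r$, we find that (S1) fails with probability at most $4e^{-r/3}$.

For $k\in[2t,3t-1]$, there are $4t-1-k\ge t$ integers $y$ with $y,k-y\in[0,2t-1]$. They form at least $t/2$ disjoint sets $\{y,k-y\}$, each contained in $A$ with probability at least $1/4$. The same holds for $B$, so (S2) fails with probability at most $2t(3/4)^{t/2}$. Similarly, each $d\in[-t,t]$ has $2t-\abs d\ge t$ independent chances of lying in $A-B$, each of probability $1/4$. So (S3) fails with probability at most $(2t+1)(3/4)^t$.

Finally, suppose that $S$ is MSTD and (S4) fails. By \eqref{eq:sums} and \eqref{eq:diffs}, some $d\in[0,n-1-\ell]$ is missing from $S-S$, and $d\ne0$ because $S$ is nonempty. For a given $d\ge1$, the $n-d$ pairs $\{y,y+d\}$ in $[0,n-1]$ form vertex-disjoint paths, so at least $(n-d)/2$ of them are pairwise disjoint. The probability of this last case is therefore at most $\sum_{j>\ell}(3/4)^{j/2}=O((3/4)^t)$.

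Since $t=6r$ and $(3/4)^3<e^{-1/3}$, all four bounds are $O(e^{-r/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\ceil{3\ln(1/\eps)}+C'$, where $C'\ge15$ is an absolute integer constant to be chosen. Take $C$ so large that $n\ge C\log(1/\eps)$ implies $n\ge36r$. Test all $2^{24r}$ pairs of subsets of $[0,\ell-1]$ against Definition~\ref{def:seed}, and store the seeds in a sorted table. This takes time $\eps^{-O(1)}$.

Let $q_0$ be the number of seeds. A label $(x_0,x_1,\dots,x_N)$ selects the seed in position $x_0$ of the table and passes the other digits to Proposition~\ref{prop:fill}. Different seeds give different sets, so this is a labelling of a family of exactly $q_0q_1\cdots q_N$ MSTD sets. Properties (i)--(iii) follow from Proposition~\ref{prop:fill}, since $W=O(\log(n/\eps))$ and a seed can be located in the table by binary search.

By \eqref{eq:count}, the family omits at most $7\cdot2^{-r/2}q_0\,2^{n-2\ell}\le7e^{-r/3}2^n$ sets whose fringe pair is a seed. Together with Lemma~\ref{lem:fringe}, this shows that it omits $O(e^{-r/3}2^n)$ MSTD sets in all. Since $n\ge36r\ge486$, Theorem~\ref{thm:special} shows that there are at least $2^{n-56}$ MSTD subsets of $[0,n-1]$. The omitted fraction is thus $O(e^{-r/3})=O(e^{-C'/3}\eps)$, which is at most $\eps$ once $C'$ is large enough.
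\end{proof}

\section{Further remarks}\label{sec:remarks}

We have not tried to optimize the constants. In particular, the table in Theorem~\ref{thm:main} is far too large to compute in practice, whereas the map in Theorem~\ref{thm:special} is easy to carry out.

In polynomial time, Theorem~\ref{thm:main} reaches all but an $n^{-K}$ fraction of the MSTD sets for any fixed $K$. We do not know whether the whole family can be numbered in polynomial time. A numbering with a known range would give the exact number of MSTD subsets of $[0,n-1]$, which our method does not.

The square in the bound $O(\log^2n)$ comes from Case~3 of Lemma~\ref{lem:criterion}, where we use only that a set with $m$ sums has at least about $\sqrt{2m}$ elements. It would be interesting to know how few bits suffice. For example, is there a constant $c$ and, for all large $n$, an injection from $\{0,1\}^{n-c}$ to the MSTD subsets of $[0,n-1]$ in which each output bit depends on at most $c$ input bits?

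\end{document}
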